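# Sharp gradient estimates for nearly insulating inclusions, uniformly in contrast and distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two inclusions in $\mathbb R^n$, $n\ge3$, have conductivities $k_1,k_2\in[0,1]$ and lie at distance $\varepsilon$ in a matrix of conductivity $1$. We prove that
$$|\nabla u(x)|\le C\,(k_1+k_2+\sqrt\varepsilon+|x|)^{\alpha-1},$$
where $\alpha$ is the exponent found by Dong, Li and Yang for perfect insulators. The resulting blow-up rate is attained for every geometry with nondegenerate contact, in every joint limit of the three parameters. For perfect insulators we also find the leading term of $\nabla u$.

## 1. Introduction

### Setting

Let $n\ge3$, $d=n-1$ and $x=(x',x_n)$. Balls in $\mathbb R^n$ and $\mathbb R^d$ are denoted by $B_r$ and $B_r'$. Let $0<\gamma<1$. Let $f,g\in C^{2,\gamma}(B'_{R_0})$ and a symmetric matrix $A\in C^\gamma(B_{R_0})$ have norms at most $\Lambda$, and assume
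$$f(0)=g(0)=0,\quad \nabla f(0)=\nabla g(0)=0,\quad f-g\ge\Lambda^{-1}|x'|^2,\quad A\ge\Lambda^{-1}I,\quad A(0)=I.$$
For $\mathbf p=(\varepsilon,k_1,k_2)\in[0,1]^3$, the gap is
$$G=G_\varepsilon=\{g(x')-\varepsilon/2<x_n<f(x')+\varepsilon/2\}.$$
Put $a=1$ in $G$, $a=k_1$ above $G$, and $a=k_2$ below $G$. We study
$$\operatorname{div}(aA\nabla u)=0. \tag{1.1}$$
Let $O$ be the open set formed by the matrix, the inclusions with $k_i>0$, and the interfaces between them. A solution in a domain $\mathcal D$ is a function $u\in H^1(O\cap\mathcal D)$ with $\int aA\nabla u\cdot\nabla\phi=0$ for all $\phi\in C_c^\infty(\mathcal D)$. The case $k_1=k_2=0$ is the insulated conductivity problem.

After a rotation,
$$Q(x'):=\tfrac12\,x'\cdot D^2(f-g)(0)x'=\sum_{i=1}^d q_ix_i^2,\qquad q_1\ge\dots\ge q_d>0 .$$
Let $\lambda_1$ be the first nonzero eigenvalue of
$$-\operatorname{div}_{\mathbb S^{d-1}}(Q\nabla Y)=\lambda QY\quad\text{on }\mathbb S^{d-1}, \tag{1.2}$$
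and let $E$ be its eigenspace, with the supremum norm. Define $\alpha>0$ by $\alpha(\alpha+d)=\lambda_1$. Testing with the coordinate functions gives $\lambda_1\le d-1$ [DLY2, Lemma 5.1], so $\alpha<1$. Finally, set
$$k=k_1+k_2,\qquad \ell=k_1+k_2+\sqrt\varepsilon .$$

### Best previous results

**Perfect insulators: upper bounds.** Dong, Li and Yang found the optimal rate for balls [DLY1]. In the general setting above they proved $|\nabla u|\le C(\varepsilon+|x'|^2)^{(\beta-1)/2}$ for every $\beta<\alpha$, and for $\beta=\alpha$ when $\varepsilon=0$ [DLY2]. Li and Zhao [LZ, Theorem 1.1] reached $\beta=\alpha$ for $\varepsilon>0$ when $A\equiv I$. See [C, M] for other approaches.

**Perfect insulators: sharpness.** Matching lower bounds are proved in [DLY2] for $\varepsilon=0$ and in [LZ] for $\varepsilon>0$. They require $A\equiv I$, smooth inclusions symmetric in each of $x_1,\dots,x_d$, and a function in $E$ that is odd in one coordinate. The last hypothesis was verified for $n=3$, and for $n\ge4$ when $Q$ is nearly isotropic. The survey [DY, §3.1] lists a precise asymptotic expansion of $\nabla u$ as missing.

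**Positive conductivities.** Li and Vogelius [LV] proved that $\nabla u$ is bounded uniformly in $\varepsilon$ for fixed $k_i>0$, and asked how the bound depends on the ellipticity. Sharp bounds in both contrast and distance are known for two disks in the plane [AKL, AKLLL, DL]. I know of no such result for (1.1) with $n\ge3$. In three-dimensional elasticity, Li and Zhang [LZh] show that soft inclusions retain the cavity rate when the contrast is $O(\varepsilon^4)$.

### New results

**Theorem 1 (uniform estimate).** For all $\mathbf p\in[0,1]^3$, every bounded solution of (1.1) in $B_{R_0}$ satisfies
$$|\nabla u(x)|\le C\|u\|_{L^\infty}\,(k_1+k_2+\sqrt\varepsilon+|x|)^{\alpha-1}\quad\text{for a.e. }x\in O\cap B_{R_0/2}.$$
The constant $C$ depends only on $n,\gamma,\Lambda,R_0$ and $Q$.

At $k=0$ this is the endpoint estimate in the variable-coefficient setting of [DLY2]. For touching balls in $\mathbb R^3$ it gives the rate $k^{\sqrt2-2}$.

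For the *global problem*, let $\Omega$ be a bounded $C^2$ domain, and let $A\in C^\gamma(\overline\Omega)$ be symmetric and uniformly elliptic with $A(0)=I$. Let $D_1,D_2\Subset\Omega$ be $C^{2,\gamma}$ domains with $\overline D_1\cap\overline D_2=\{0\}$, given near $0$ by $x_n>f$ and $x_n<g$. Assume that $\Omega_0=\Omega\setminus(\overline D_1\cup\overline D_2)$ is connected. For small $\varepsilon$, put $a=k_1$ in $D_1+\frac\varepsilon2e_n$, $a=k_2$ in $D_2-\frac\varepsilon2e_n$, and $a=1$ elsewhere. Let $u_{\mathbf p}$ solve (1.1) with boundary values $\varphi\in C^2(\partial\Omega)$.

**Theorem 2 (sharpness without symmetry).**

(a) For all $f,g,A$ as in Theorem 1, there are $c,L>0$ and uniformly bounded solutions $u_{\mathbf p}$ in a fixed neighborhood of $0$ such that
$$\|\nabla u_{\mathbf p}\|_{L^\infty(G\cap B_{L\ell})}\ge c\,\ell^{\alpha-1}\quad\text{whenever }\ell>0\text{ is small}. \tag{1.3}$$

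(b) For the global problem there is a bounded linear map $\mathcal Y:C^2(\partial\Omega)\to E$ with the following properties.

- If $\mathcal Y\varphi\ne0$, then (1.3) holds for some $c,L>0$, and $\|\nabla u_{\mathbf p}\|_{L^\infty(O)}\asymp\ell^{\alpha-1}$ as $\ell\to0$.
- If $\mathcal Y\varphi=0$, then $\|\nabla u_{\mathbf p}\|_{L^\infty(O)}=o(\ell^{\alpha-1})$.

(c) If $A$ is Lipschitz, then $\mathcal Y$ is onto. The rate is therefore attained by all boundary data outside a closed subspace of codimension $\dim E$.

In particular, for such data the insulated rate persists exactly when $k_1+k_2=O(\sqrt\varepsilon)$.

**Theorem 3 (the first eigenspace).** Let $m$ be the multiplicity of $q_1$. Then $E$ has a basis $Y_1,\dots,Y_m$, where $Y_i$ is odd in $\xi_i$, even in the other variables, and positive for $\xi_i>0$.

Thus the parity hypothesis of [DLY2] and [LZ] always holds.

**Theorem 4 (leading term for perfect insulators).** For each $Y\in E$ there is a unique $\Psi_Y\in C^\infty(\mathbb R^d)$ such that
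$$\operatorname{div}((1+Q)\nabla\Psi_Y)=0,\qquad \Psi_Y(0)=0,\qquad \Psi_Y(y)=|y|^\alpha Y(y/|y|)+O(|y|^\beta)$$
at infinity, for some $\beta<\alpha$. For the global problem with $k_1=k_2=0$, $\varepsilon>0$ and $Y=\mathcal Y\varphi$,
$$\nabla u_{\mathbf p}(x)=\varepsilon^{\frac{\alpha-1}2}\big(\nabla\Psi_Y(x'/\sqrt\varepsilon),\,0\big)+o\Big((\varepsilon+|x'|^2)^{\frac{\alpha-1}2}\Big)$$
as $(\varepsilon,x)\to(0,0)$ with $x\in G_\varepsilon$. If $Y\neq0$, then $\nabla\Psi_Y(0)$ is a nonzero vector in $\operatorname{span}(e_1,\dots,e_m)$.

### Method

We first prove a Lipschitz estimate across a flat layer that is uniform in both thickness and contrast. We then compare $u$ with two model problems. At scales above $\ell$ the gap carries the current. At scales between $\sqrt\varepsilon$ and $k$ the inclusions carry it. One Campanato iteration treats both ranges without loss in the exponent.

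Vertical averaging and separation of variables for $\operatorname{div}(Q\nabla\,\cdot)$ come from [DLY1, DLY2]. Estimating tangential derivatives in laminates follows [LN, D]. Theorem 2(c) uses the Lax–Malgrange duality argument for Runge approximation. Unique continuation is used for a similar purpose in [LZh].

We use three standard facts:

- Interior, Dirichlet and conormal $C^{1,\gamma}$ estimates hold for divergence-form equations with $C^\gamma$ coefficients.
- For fixed positive conductivities and piecewise Hölder coefficients, solutions are $C^1$ up to each side of a $C^{1,\gamma}$ interface [LV]. We use this only qualitatively.
- If $A$ is Lipschitz, a solution of $\operatorname{div}(A\nabla z)=0$ in a connected open set that vanishes on a ball vanishes identically [AKS].

## 2. Straightening the gap

We may assume $\gamma\le1/4$. Define
$$\Theta(x)=\Big(x'\sqrt{(f-g)(x')/Q(x')},\ \ x_n-\tfrac12(f+g)(x')\Big).$$
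For $j\le 2$ we have $|\nabla^j(f-g-Q)|\le C|x'|^{2+\gamma-j}$. Hence $\Theta$ is a $C^{1,\gamma}$ diffeomorphism near $0$, independent of $\mathbf p$, with $D\Theta(0)=I$. It preserves the form of (1.1) and the hypotheses on $A$, and it maps the gap to
$$G=\{|x_n|<h(x')/2\},\qquad h=\varepsilon+Q .$$
Near the origin we always use these coordinates. The constant $r_0>0$ is small and depends only on the data in Theorem 1. We write $\omega(r)=\operatorname{osc}_{B_r}u$.

In Sections 3–5 we assume $\varepsilon,k_1,k_2>0$. Solutions are then continuous and obey the maximum principle. All constants are independent of $\mathbf p$.

## 3. A Lipschitz estimate across a layer

Let $K_r(x)=B'_r(x')\times(x_n-r,x_n+r)$ and $K_r=K_r(0)$. Write $\nabla'$ for the gradient in $x'$.

**Lemma 3.1.** Let $S=\{t_-<x_n<t_+\}$ be any slab, with thickness $t=t_+-t_-$. Let $a=1$ in $S$, $a=k_1$ above and $a=k_2$ below, where $0<k_i\le1$. Let $M$ be symmetric, uniformly elliptic, and $C^\gamma$ on each of these three parts of $K_4$. If $\operatorname{div}(aM\nabla u)=0$ in $K_4$ and $\operatorname{osc}_{K_4}u\le1$, then
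$$\|\nabla u\|_{L^\infty(K_1)}+[\nabla'u]_{\gamma;S\cap K_1}\le C.$$
If $t\le1/4$, then also $|(M\nabla u)_n|\le C(k_1+t^\gamma)$ in $S\cap K_1$. The constant $C$ is independent of $S,k_1,k_2$.

*Proof.* Assume first that $N=\sup_{K_4}|\nabla u|<\infty$.

*Step 1: tangential derivatives.* Fix $x\in\overline S\cap K_3$ and $r\le1$. In Steps 1 and 2, cylinders with variable radius are centered at $x$, and we measure height from $x_n$. Put $d\mu=a\,dx$.

The weight $a$ is nonincreasing as the height moves away from $0$ in either direction. Therefore $\mu(K_{\theta r})\ge\theta^n\mu(K_r)$ for $\theta\le1$. For the same reason, functions of one variable satisfy
$$a(s)|w(s)-w(0)|^2\le|s|\,\Big|\int_0^sa|w'|^2\Big| .$$
Combining this with the Poincaré inequality in $x'$ gives
$$\inf_c\int_{K_r}|w-c|^2d\mu\le Cr^2\int_{K_r}|\nabla w|^2d\mu. \tag{3.1}$$

Freeze $M$ at one point in each part of $K_r$, and call the result $M_0$. Solve $\operatorname{div}(aM_0\nabla v)=0$ in $K_r$ with $v=u$ on the boundary. The energy estimate gives
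$$\int_{K_r}|\nabla(u-v)|^2d\mu\le CN^2r^{2\gamma}\mu(K_r). \tag{3.2}$$
For $i\le d$, the function $w=\partial_iv-c$ and all its tangential derivatives solve the frozen equation. The constant in the $\mu$-weighted Caccioppoli inequality does not depend on $a$. Applying that inequality repeatedly, and then Sobolev's inequality in $x'$ alone, we get
$$\int_{-r/2}^{r/2}a(s)\sup_{B'_{r/2}}|\nabla w(\cdot,s)|^2\,ds\le Cr^{-d-2}\int_{K_r}w^2d\mu .$$
By (3.1), for $\theta\le1/2$,
$$\inf_{c'}\int_{K_{\theta r}}|w-c'|^2d\mu\le C\theta^{n+1}\int_{K_r}w^2d\mu .$$
Set $\Phi(r)^2=\inf_{c\in\mathbb R^d}\mu(K_r)^{-1}\int_{K_r}|\nabla'u-c|^2d\mu$. Together with (3.2), this yields
$$\Phi(\theta r)\le C\theta^{1/2}\Phi(r)+C\theta^{-n/2}Nr^\gamma .$$
Since $\gamma<1/2$, iteration gives $\Phi(r)\le CNr^\gamma$. The measure $\mu$ is uniformly doubling on cylinders centered in $\overline S$. Campanato's telescoping argument therefore gives
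$$[\nabla'u]_{\gamma;\overline S\cap K_3}\le CN. \tag{3.3}$$

*Step 2: the full gradient in $S$.* In $S$ the frozen equation gives $|\nabla^2v|\le C|\nabla\nabla'v|$. By Caccioppoli's inequality, (3.2) and Step 1,
$$\int_{S\cap K_{r/2}}|\nabla^2v|^2\le CN^2r^{n+2\gamma-2}.$$
If $r\le\min(1,t)$, then $S\cap K_{r/2}$ is a cylinder whose height is comparable to $r$. The ordinary Poincaré inequality and (3.2) give $\inf_c\int_{S\cap K_{r/2}}|\nabla u-c|^2\le CN^2r^{n+2\gamma}$. Hence
$$|\nabla u(x)-\nabla u(y)|\le CN|x-y|^\gamma\qquad(x,y\in S\cap K_3,\ |x-y|\le t). \tag{3.4}$$

*Step 3: outside $S$.* Here $\operatorname{div}(M\nabla u)=0$, and (3.3) controls the Dirichlet data on $\partial S$. Schauder estimates give $[\nabla u]_\gamma\le CN$ on each of the two outer parts of $K_2$.

*Step 4: absorption.* Let $0<\eta<1/8$. Compare a derivative with a one-sided difference quotient of step $\eta$. In $K_{3/2}$ this gives
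$$|\partial_iu|\le CN\eta^\gamma+\eta^{-1}\operatorname{osc}_{K_4}u \tag{3.5}$$
for all $i$ outside $S$, and for $i\le d$ in $S$. If $t\ge2\eta$, it also holds for $i=n$ in $S$, by (3.4).

If $t\le1/4$, then (3.4) and continuity of the flux give, for $x\in S\cap K_1$,
$$|(M\nabla u)_n(x)|\le Ck_1|\nabla u(x',t_++0)|+CNt^\gamma. \tag{3.6}$$
When $t<2\eta$, we use (3.6), (3.5) and $M_{nn}\ge c$ to bound $\partial_nu$ in $S$. In all cases,
$$\sup_{K_1}|\nabla u|\le C\eta^\gamma\sup_{K_4}|\nabla u|+C\eta^{-1}\operatorname{osc}_{K_4}u .$$

The slab was arbitrary, so this inequality can be rescaled to any smaller cylinder, where $N$ is always finite. It follows that the finite number $N_*=\sup_{K_3}\operatorname{dist}(x,\partial K_3)|\nabla u(x)|$ satisfies $N_*\le C\eta^\gamma N_*+C\eta^{-1}$. Choosing $\eta$ small gives $N_*\le C$. The other claims follow from (3.3), (3.4) and continuity of the flux, applied on smaller cylinders. ∎

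**Lemma 3.2.** Let $\rho=\sqrt\varepsilon+|x|\le r_0$, and let $u$ solve (1.1) in $B_{2\rho}$. Then
$$|\nabla u(x)|\le C\omega(2\rho)/\rho. \tag{3.7}$$
If $x\in G$, then also
$$|\nabla u(x)-(\nabla'u(x',0),0)|\le C(k_1+\rho^\gamma)\frac{\omega(2\rho)}\rho,\qquad [\nabla'u(\cdot,0)]_{\gamma;B'_{\rho/16}(x')}\le C\frac{\omega(2\rho)}{\rho^{1+\gamma}}. \tag{3.8}$$

*Proof.* We have $h\le C\rho^2$ on $B'_{2\rho}$. If $|x_n|\ge\rho/4$, then $B_{\rho/8}(x)$ lies in one inclusion, and the interior estimate applies.

Otherwise $h\asymp\rho^2$ and $|\nabla h|\le C\rho$ on $B'_{\rho/2}(x')$. Put $h_0=h(x')$ and define
$$T(y)=\big(y',\,y_nh_0/h(y')\big)\ \text{ in }G,\qquad T(y)=\big(y',\,y_n\mp\tfrac12(h(y')-h_0)\big)\ \text{ if }\pm y_n\ge h(y')/2 .$$
This map is uniformly bi-Lipschitz and satisfies $|D^2T|\le C/\rho$ on each part. It sends $G$ to a slab of thickness $h_0$. Rescale $K_{\rho/4}(Tx)$ to $K_4$ and apply Lemma 3.1, with $t\le C\rho$. This proves (3.7).

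The map $T$ is the identity on $\{y_n=0\}$. On the vertical segment of $G$ over $x'$ we have $DT=I+O(\rho)$, and the transformed matrix is $I+O(\rho^\gamma)$. So (3.8) follows from the other two estimates of Lemma 3.1. ∎

## 4. Two model problems

Consider first
$$\operatorname{div}(Q\nabla W)=0\quad\text{in }B'_1\setminus\{0\},\qquad |W|\le1. \tag{4.1}$$
Expand $W(r\,\cdot)$ in eigenfunctions of (1.2). The coefficient belonging to an eigenvalue $\lambda$ solves $b''+\frac{d+1}rb'-\frac\lambda{r^2}b=0$. Boundedness forces $b=cr^\beta$, where $\beta\ge0$ and $\beta(\beta+d)=\lambda$.

Fix $\alpha'\in(\alpha,1)$ below the next such exponent after $\alpha$. Parseval's identity and interior estimates on annuli show that $W$ is continuous at $0$ and
$$|W(y')-W(0)-\pi_Y(y')|\le C|y'|^{\alpha'},\qquad \pi_Y(y'):=|y'|^\alpha Y(y'/|y'|), \tag{4.2}$$
for some $Y\in E$ with $\|Y\|\le C$.

For a function $w$ on a ball, write $w_1(y)=w(y',y_n)$ and $w_2(y)=w(y',-y_n)$ for $y_n\ge0$. A *model solution* is a bounded continuous function that is harmonic off $\{y_n=0\}$ and is of one of the following two types.

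- **Outer type.** The trace $W=w(\cdot,0)$ solves $\operatorname{div}(Q\nabla W)=0$ away from $0$. Put $(\nu,\nu')=(\alpha,\alpha')$. Let $\mathcal P=\{P_Y:Y\in E\}$, where $P_Y$ is the Poisson extension of $\pi_Y$ to both half-spaces. It exists because $\alpha<1$.
- **Inner type.** With $\kappa_i=k_i/k$, the even extension of $\kappa_1w_1+\kappa_2w_2$ and the odd extension of $w_1-w_2$ are harmonic. Put $(\nu,\nu')=(1,2)$. Let $\mathcal P$ consist of the functions $b'\cdot y'+b_n(\kappa_2\max(y_n,0)+\kappa_1\min(y_n,0))$.

Each type is a linear class that contains the constants and is invariant under dilations. The elements of $\mathcal P$ are model solutions, homogeneous of degree $\nu$. Write $|P|=\sup_{B_1}|P|$.

**Lemma 4.1.** If $w$ is a model solution in $B_1$ with $|w|\le1$, there is $P\in\mathcal P$ with $|P|\le C$ such that
$$|w(y)-w(0)-P(y)|\le C|y|^{\nu'}\ \text{ in }B_1,\qquad |\nabla w(y)|\le C/|y|\ \text{ in }B_{3/4}.$$

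*Proof.* For the inner type, apply Taylor's theorem to the two harmonic extensions.

For the outer type, take $P=P_Y$ with $Y$ from (4.2). The Poisson extension of $|y'|^{\alpha'}$ is homogeneous and positive away from $0$, hence comparable to $|y|^{\alpha'}$. A multiple of it is a barrier for $\pm(w-w(0)-P)$ in each half of $B_{1/2}$. This proves the first bound. The second follows from interior estimates for $W$ and Dirichlet Schauder estimates on annuli. ∎

## 5. Approximation and iteration

**Lemma 5.1.** Let $\sqrt\varepsilon\le r\le r_0/8$, and let $u$ be a nonconstant bounded solution in $B_{8r}$. Put $v(y)=(u(ry)-u(0))/\omega(8r)$. In each of the cases

- (outer) $r\ge\ell$ and $\delta=r^\gamma+\ell/r$,
- (inner) $r\le k$ and $\delta=r^\gamma+r/k$,

there is a model solution $w$ in $B_1$ of the corresponding type with
$$\sup_{B_{1/2}}|v-w|\le C\delta^{\alpha/(2n+2)}.$$

*Proof.* Put $e=\varepsilon/r^2\le1$ and $H=e+Q$. The rescaled gap is $\{|y_n|<rH/2\}$. By (3.7),
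$$|v|\le1,\qquad|\nabla v|\le C/(\sqrt e+|y|)\quad\text{in }B_2. \tag{5.1}$$
In particular, $v$ varies by at most $Cr$ on vertical segments of length $rH(y')$.

*The gap.* On $B_1'$ define
$$V(y')=\int_{-1/2}^{1/2}v(y',srH)\,ds,\qquad J(y')=\frac1r\int_{-rH/2}^{rH/2}\big(A(ry)\nabla v\big)'\,dy_n .$$
Differentiate $V$, and use (5.1), $|\nabla H|\le C|y'|$ and $A(ry)=I+O(r^\gamma)$. This gives
$$|\nabla V|\le\frac C{\sqrt e+|y'|},\qquad |J|\le C,\qquad J=H\nabla V+O(r^\gamma)=Q\nabla V+O(r^\gamma+\sqrt e). \tag{5.2}$$

*The inclusions.* On $U=B_1\cap\{y_n>0\}$ put
$$v_1(y)=v(y',y_n+rH/2),\qquad v_2(y)=v(y',-y_n-rH/2).$$
These differ from $v(y',\pm y_n)$ by $O(r)$, and $v_i(\cdot,0)=V+O(r)$. They solve $\operatorname{div}(A_i\nabla v_i)=0$ with transformed matrices $A_i=I+O(r^\gamma)$. Since $n\ge3$, (5.1) gives $\|\nabla v_i\|_{L^2(U)}\le C$.

Let $z_i$ be harmonic in $U$ with $z_i=v_i$ on $\partial U$. The energy estimate gives
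$$\|v_i-z_i\|_{L^2(U)}\le Cr^\gamma. \tag{5.3}$$
For a function $F$ on $B_1'$, let $\Pi F$ be the Poisson integral of its extension by zero. Then $\|\Pi F\|_{L^2(U)}\le\|F\|_{L^2}$ and $\|\Pi F\|_\infty\le\|F\|_\infty$.

In each case we now construct a model solution with
$$|w|\le C,\qquad \|v-w\|_{L^2(B_1)}\le C\delta^{1/2}. \tag{5.4}$$

*Outer case.* Test the equation for $v$ with $\phi(y')\chi(y_n)$, where $\phi\in C_c^\infty(B_1')$, and $\chi\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$. By (5.1),
$$\Big|\int J\cdot\nabla\phi\Big|\le C\frac kr\int(|\phi|+|\nabla\phi|)\big(1+\big|\log|y'|\big|\big)\,dy'.$$
With (5.2) and the Hölder and Poincaré inequalities, this gives
$$\Big|\int Q\nabla V\cdot\nabla\phi\Big|\le C\delta\|\nabla\phi\|_{L^{3/2}}\qquad\text{for all }\phi\in W_0^{1,3/2}(B_1'). \tag{5.5}$$

Solve $\operatorname{div}(Q\nabla W_\tau)=0$ in $\{\tau<|y'|<1\}$ with boundary values $V$, and let $\tau\to0$ along a subsequence. The limit $W$ solves (4.1) and equals $V$ on $\partial B_1'$. It satisfies $\int Q|\nabla W|^2\le\int Q|\nabla V|^2\le C$, and $|\nabla W|\le C/|y'|$ in $B'_{1/2}$.

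Since $d\ge2$, the function $\phi=V-W$ has norm at most $C$ in $W_0^{1,3/2}$. A cutoff at the origin shows that $\int Q\nabla W\cdot\nabla\phi=0$. Thus (5.5) gives $\int Q|\nabla\phi|^2\le C\delta$. The identity $d\int\phi^2=-2\int\phi\,y'\cdot\nabla\phi$ then gives $\|V-W\|_{L^2}\le C\delta^{1/2}$.

Now $w_i=z_i+\Pi(W-v_i(\cdot,0))$ defines an outer model solution with trace $W$. It satisfies (5.4) by (5.3).

*Inner case.* Let $\phi$ be Lipschitz on $\overline U$ and vanish on the spherical part of $\partial U$. Extend it by zero, and test the equation with $\phi(y',(|y_n|-rH/2)_+)$. This gives
$$\sum_{i=1}^2\kappa_i\int_UA_i\nabla v_i\cdot\nabla\phi=-\frac rk\int_{B_1'}J\cdot\nabla'\phi(\cdot,0).$$
So $Z=\kappa_1v_1+\kappa_2v_2$ satisfies $|\int_U\nabla Z\cdot\nabla\phi|\le C\delta\|\nabla\phi\|_\infty$.

Extend $Z$ evenly, and let $Z_{\rm ev}$ be its harmonic replacement in $B_1$. Solve $-\Delta\phi=Z-Z_{\rm ev}$ with $\phi=0$ on $\partial B_1$. Then $\phi$ is even and $\|\nabla\phi\|_\infty\le C$. Hence
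$$\int_{B_1}(Z-Z_{\rm ev})^2=\int_{B_1}\nabla Z\cdot\nabla\phi\le C\delta .$$
The function $Z_{\rm od}=z_1-z_2-\Pi\big((v_1-v_2)(\cdot,0)\big)$ is harmonic in $U$ and vanishes on $B_1'$. By (5.3), it is within $Cr^\gamma$ of $v_1-v_2$ in $L^2(U)$. Therefore
$$w_1=Z_{\rm ev}+\kappa_2Z_{\rm od},\qquad w_2=Z_{\rm ev}-\kappa_1Z_{\rm od}$$
defines an inner model solution satisfying (5.4).

*From $L^2$ to $L^\infty$.* Put $\tau=\delta^{1/(2n+2)}$. We may assume $\tau\le1/4$. If $\tau\le|y|\le1/2$, then $v-w$ has Lipschitz constant at most $C/\tau$ on $B_{\tau^2}(y)$. Hence
$$|v-w|(y)\le C\tau+C\tau^{-n}\delta^{1/2}\le C\tau .$$
In $\overline B_\tau$, Lemma 4.1 gives $|w-w(0)|\le C\tau^\alpha$. The maximum principle for $v$ then gives $|v-w(0)|\le C\tau^\alpha$ there. ∎

**Proposition 5.2.** There is $\sigma\in(0,\alpha)$ with the following property. Let $u$ be a bounded solution in $B_R$, where $R\le r_0$.

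(a) If $\sqrt\varepsilon+|x|\le R/2$, then
$$|\nabla u(x)|\le C\,\frac{\omega(R)}R\Big(\frac{\ell+|x|}{\ell+R}\Big)^{\alpha-1}. \tag{5.6}$$

(b) If $\ell\le R$, put $N_R=R^{-\alpha}\omega(R)$. There is $Y\in E$ with $\|Y\|\le CN_R$ such that
$$\sup_{B_r}|u-u(0)-P_Y|\le CN_R\,r^\alpha\big[(r/R)^\sigma+(\ell/r)^\sigma\big]\qquad(\ell\le r\le R). \tag{5.7}$$

*Proof.* Let $[R_-,R_+]$ be $[\ell,R]$ in the outer case and $[\sqrt\varepsilon,\min(k,R)]$ in the inner case, whenever that interval is nonempty. Take $0<\sigma\le\gamma\alpha/(2n+2)$, and put
$$\eta(s)=(s/R_+)^\sigma+(R_-/s)^\sigma .$$
For $8R_-\le s\le R_+$, Lemma 5.1 gives a model solution $w$ with $|u-w|\le C\eta(s)\omega(s)$ in $B_{s/16}$.

Let $\theta\le1/32$. For those $j\ge0$ with $s_j=\theta^jR_+\ge R_-$, put $\eta_j=\eta(s_j)$ and
$$X_j=\min_{c\in\mathbb R,\,P\in\mathcal P}s_j^{-\nu}\sup_{B_{s_j}}|u-c-P| .$$
Let $(c_j,P_j)$ be a minimizer. Then
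$$s_j^{-\nu}\omega(s_j)\le2(X_j+|P_j|),\qquad X_0+|P_0|\le CR_+^{-\nu}\omega(R_+).$$

Apply Lemma 4.1 to $w-c_j-P_j$ in $B_{s_j/16}$. This gives
$$X_{j+1}\le C\theta^{\nu'-\nu}X_j+C_\theta\,\eta_j(X_j+|P_j|).$$
Fix $\theta$, independently of $\sigma$, so that $C\theta^{\nu'-\nu}\le1/2$. Then decrease $\sigma$ so that $\theta^\sigma\ge3/4$. Comparing consecutive minimizers on $B_{s_{j+1}}$, and using $P_j(0)=P_{j+1}(0)=0$, gives
$$|P_{j+1}-P_j|\le C(X_j+X_{j+1})\le C_1X_j+C\eta_j(X_j+|P_j|).$$
Consequently $I_j=|P_j|+2C_1X_j$ satisfies $I_{j+1}\le(1+C\eta_j)I_j$. Since $\sum_j\eta_j\le C$, we obtain $I_j\le CI_0$. Thus
$$\omega(s)\le C(s/R_+)^\nu\,\omega(R_+)\qquad(R_-\le s\le R_+).$$
We have $\max(k,\sqrt\varepsilon)\le\ell\le2\max(k,\sqrt\varepsilon)$, so the two ranges combine to give
$$\frac{\omega(s)}s\le C\frac{\omega(R)}R\Big(\frac{\ell+s}{\ell+R}\Big)^{\alpha-1}\qquad(\sqrt\varepsilon\le s\le R).$$
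Now (3.7) proves (a).

In the outer case we have shown $X_{j+1}\le\frac12X_j+CN_R\eta_j$. Since $\eta_0\ge1$ and $\eta_{j+1}\ge\frac34\eta_j$, induction gives $X_j\le CN_R\eta_j$. Hence also $|P_{j+1}-P_j|\le CN_R\eta_j$.

Choose $j_*$ with $s_{j_*}\asymp\sqrt{\ell R}$, and define $Y$ by $P_Y=P_{j_*}$. Summing a geometric series between $j$ and $j_*$ gives $|P_j-P_Y|\le CN_R\eta_j$. This proves (b). ∎

## 6. Proof of Theorem 1

Suppose first that all entries of $\mathbf p$ are positive. Where $\sqrt\varepsilon+|x|\le r_0/2$, use (5.6) with $R=r_0$. Every other point has a neighborhood of fixed size that meets at most one interface. There we flatten that interface and use Lemma 3.1 with a thick slab. This proves Theorem 1 for positive parameters.

For the global problem, the same argument, the maximum principle and Schauder estimates at $\partial\Omega$ give
$$|\nabla u_{\mathbf p}(x)|\le C\|\varphi\|_{C^2}(\ell+|x|)^{\alpha-1}\quad\text{in }\Omega. \tag{6.1}$$

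**Vanishing parameters.** Consider a Dirichlet problem in a domain $\mathcal D$ of one of two kinds: the global problem in $\Omega$, or the problem in $B_R$ with fixed Lipschitz data, where $\sqrt\varepsilon<R\le r_0$.

Every function in $H^1(O\cap\mathcal D)$ with zero trace on $\partial\mathcal D$ is an $H^1$ limit of restrictions of $C_c^\infty(\mathcal D)$ functions. To see this, truncate the function and cut it off near $0$, which has zero capacity. Away from $0$ the domain is Lipschitz. Such functions are therefore admissible test functions, and the Dirichlet problem has at most one solution.

Replace the zero entries of $\mathbf p$ by $1/j$, and let $a_j,u_j$ be the corresponding conductivities and solutions. The $u_j$ are uniformly bounded and satisfy $|\nabla u_j|\le C|x|^{\alpha-1}$ locally in $\mathcal D$. A subsequence therefore converges locally uniformly and weakly in $H^1_{\rm loc}(\mathcal D)$. Since $a_j\to a$ boundedly almost everywhere, the limit solves (1.1).

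The $u_j$ are also bounded in $H^1(O\cap\mathcal D)$. In $\Omega$ this follows from (6.1). In $B_R$ it follows from energy minimality and $a_j\ge a$. So the boundary values are preserved, and the limit is a continuous extension of $u_{\mathbf p}$ to $\mathcal D$. We use this extension from now on. It inherits (3.8), Proposition 5.2 and (6.1). When $\mathcal D=B_R$, we read $\omega(R)$ as the oscillation of the data.

Now let $u$ be any bounded local solution. Where $\sqrt\varepsilon+|x|>r_0/2$, the one-interface argument still applies; if the relevant $k_i$ is zero, use the conormal Schauder estimate. If $\sqrt\varepsilon\le r_0/2$, then $u$ is Lipschitz on $\overline O\cap\partial B_{r_0}$. Extend these values to Lipschitz data on the whole sphere with the same bound. By uniqueness, $u$ is the solution just constructed, so (5.6) holds. This proves Theorem 1. ∎

## 7. Proof of Theorem 2

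### The leading coefficient

For a bounded solution $u_0$ with $\mathbf p=0$, (5.7) shows that
$$Y(u_0)(\xi):=\lim_{r\to0}r^{-\alpha}\big(u_0(r\xi,0)-u_0(0)\big)$$
exists and belongs to $E$. It depends linearly on $u_0$, and $\|Y(u_0)\|\le C_R\sup_{G_0\cap B_R}|u_0|$. For the global problem we define $\mathcal Y\varphi=Y(u_0)$.

Fix Dirichlet data in $\mathcal D$ as in Section 6, and a ball $B_R\subset\mathcal D$. Let $Y_{\mathbf p}$ be the coefficient of $u_{\mathbf p}$ in (5.7). The compactness and uniqueness argument of Section 6 applies equally to any sequence $\mathbf p\to0$. It shows that $u_{\mathbf p}\to u_0$ uniformly on $\overline G_0\cap B_{R/2}$. Comparing the two expansions on $\{|x'|=r,\ x_n=0\}$ gives $\limsup_{\mathbf p\to0}\|Y_{\mathbf p}-Y(u_0)\|\le Cr^\sigma$ for every small $r$. Hence
$$Y_{\mathbf p}\to Y(u_0)\qquad\text{as }\mathbf p\to0. \tag{7.1}$$

Suppose that $Y(u_0)\ne0$. Take $r=L\ell$ in (5.7), with $L$ large and then $\ell$ small. We obtain
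$$\max_\xi|u_{\mathbf p}(r\xi,0)-u_{\mathbf p}(0)|\ge\tfrac12\|Y(u_0)\|\,r^\alpha .$$
The open segment from $0$ to $(r\xi,0)$ lies in the gap, so (1.3) follows.

Suppose instead that $\mathcal Y\varphi=0$ in the global problem. By (5.7) and (7.1), $r^{-\alpha}\omega(r)\to0$ for $r=\sqrt\ell$. Then (5.6), applied in $B_{\sqrt\ell}$, gives $|\nabla u_{\mathbf p}|=o(\ell^{\alpha-1})$ in $B_{\sqrt\ell/4}$. Outside that ball, (6.1) gives $|\nabla u_{\mathbf p}|\le C\ell^{(\alpha-1)/2}$. Together with the upper bound (6.1), this proves (b).

### Every coefficient occurs locally

Let $\mathbf p=0$. The vector field $(x',2x_n)$ is tangent to $\partial G=\{|x_n|=Q/2\}$ and has divergence $d+2$. Integration by parts therefore gives
$$\|\zeta\|_{L^2(G\cap B_R)}\le CR\|\nabla\zeta\|_{L^2(G\cap B_R)}\qquad\text{if }\zeta=0\text{ on }G\cap\partial B_R. \tag{7.2}$$

Given $Y\in E$, let $u^R$ be the solution in $G\cap B_R$ with $u^R=\pi_Y(x')$ on $G\cap\partial B_R$. For $\zeta\in C_c^\infty(B_R)$, let $\bar\zeta(x')$ be its vertical average over the gap. Then
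$$\Big|\int_{-Q/2}^{Q/2}\nabla'\zeta\,dx_n-Q\nabla\bar\zeta\Big|\le C|x'|\int_{-Q/2}^{Q/2}|\partial_n\zeta|\,dx_n,\qquad\int Q\nabla\pi_Y\cdot\nabla\bar\zeta\,dx'=0 .$$
Hence, with norms in $L^2(G\cap B_R)$,
$$\Big|\int_GA\nabla\pi_Y\cdot\nabla\zeta\Big|\le CR^\gamma\|\nabla\pi_Y\|\,\|\nabla\zeta\| .$$
By density we may take $\zeta=u^R-\pi_Y$. The equation for $u^R$ and (7.2) then give
$$\|u^R-\pi_Y\|_{L^2(G\cap B_R)}\le CR^{\alpha+\gamma}|G\cap B_R|^{1/2}\|Y\| .$$

Put $Y^R=Y(u^R)$, and let $\tau\in(0,\frac12)$. Use (5.7), together with $|\nabla P_{Y^R}|\le C\|Y\||x|^{\alpha-1}$ and $|x_n|\le C|x'|^2$ in $G$. This gives
$$|u^R-u^R(0)-\pi_{Y^R}|\le C\|Y\|(\tau R)^\alpha\tau^\sigma\quad\text{in }G\cap\{|x'|<\tau R\}.$$
On this set $\pi_{Y^R-Y}$ is orthogonal to the constants. Comparing the last two estimates in $L^2$ therefore gives
$$\|Y^R-Y\|\le(C\tau^\sigma+C_\tau R^\gamma)\|Y\| .$$
Choose first $\tau$ and then $R$ so that the factor is at most $1/2$. The linear map $Y\mapsto Y^R$ is then invertible. So every element of $E$ is the leading coefficient of a Dirichlet problem in $B_R$. Taking a nonzero one proves (a).

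### Every coefficient occurs globally

Let $A$ be Lipschitz and $\mathbf p=0$. Put $\Omega_*=G\cap B_{R/2}$, and write $u^\varphi$ for the global solution. The set $\Omega_0\setminus\overline\Omega_*$ is connected, because $\Omega_0$ and $G\cap\partial B_{R/2}$ are connected.

We claim that each $u^R$ lies in the $L^2(\Omega_*)$ closure of $\{u^\varphi\}$. Let $F\in L^2(\Omega_*)$ be orthogonal to every $u^\varphi$. We must show that $\int Fu^R=0$.

Let $\mathcal H=\{\zeta\in H^1(\Omega_0):\zeta=0\text{ on }\partial\Omega\}$. The Poincaré inequality holds on $\mathcal H$, by (7.2), a cutoff, and the usual inequality on $\Omega_0\setminus\overline\Omega_*$. So there is $z\in\mathcal H$ with
$$\int_{\Omega_0}A\nabla z\cdot\nabla\zeta=\int_{\Omega_*}F\zeta\qquad(\zeta\in\mathcal H).$$
For $\varphi\in C^\infty(\overline\Omega)$, take $\zeta=\varphi-u^\varphi$. Since $\int A\nabla z\cdot\nabla u^\varphi=0=\int Fu^\varphi$, the identity also holds with $\zeta=\varphi$. Thus the extension of $z$ by zero solves the homogeneous equation across $\partial\Omega$, after a Lipschitz extension of $A$.

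By unique continuation, $z=0$ in $\Omega_0\setminus\overline\Omega_*$. Let $\chi\in C_c^\infty(B_R)$ equal $1$ on $B_{3R/4}$. Then
$$\int_{\Omega_*}Fu^R=\int A\nabla z\cdot\nabla(\chi u^R)=\int_{G\cap B_R}A\nabla z\cdot\nabla u^R=0,$$
which proves the claim.

For solutions $u$ in $\Omega_*$, the maximum principle and local boundedness near $G\cap\partial B_{R/4}$ give
$$\|Y(u)\|\le C_R\sup_{G\cap B_{R/4}}|u|\le C_R\|u\|_{L^2(\Omega_*)}.$$
So the range of $\mathcal Y$ is dense in the finite-dimensional space $E$. This proves (c). ∎

## 8. Proof of Theorem 3

Put $z=\sqrt Q\,Y$ and $q_*=q_1+\dots+q_d$. Then (1.2) becomes $-\Delta_{\mathbb S^{d-1}}z+\mathcal Vz=\lambda z$, where
$$\mathcal V=\frac{\Delta_{\mathbb S^{d-1}}\sqrt Q}{\sqrt Q}=\frac{q_*}Q-\frac{\sum q_i^2\xi_i^2}{Q^2}-(d-1).$$
Since $\sum q_i^2\xi_i^2\le q_1Q$, we have $\mathcal V\ge-(d-1)$.

The operator commutes with the coordinate reflections, so we may examine each parity class separately. Spherical harmonics of degree at least two have Laplace eigenvalue at least $2d$. By the min–max principle:

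- In a class that is odd in two or more variables, every eigenvalue is at least $2d-(d-1)=d+1$.
- In the class that is even in all variables, the first eigenvalue is $0$ and the second is at least $d+1$.

As $\lambda_1\le d-1$, only the classes that are odd in exactly one variable contribute to $E$. Let $\lambda^{(i)}$ be the lowest eigenvalue in the class that is odd in $\xi_i$ alone. It is the first Dirichlet eigenvalue of the hemisphere $\{\xi_i>0\}$. So it is simple in that class, with an eigenfunction positive on the hemisphere.

If $q_i=q_1$, then $\lambda^{(i)}=\lambda^{(1)}$ by symmetry. It remains to prove that $q_j<q_1$ implies $\lambda^{(1)}<\lambda^{(j)}$.

Regard $\mathcal V$ as a function of $s_i=\xi_i^2$. Then
$$(\partial_{s_1}-\partial_{s_j})\mathcal V=\frac{q_1-q_j}{Q^2}\Big(\frac{2\sum q_i^2s_i}Q-q_*-q_1-q_j\Big)\le-\frac{2q_j(q_1-q_j)}{Q^2}<0 .$$
Work on the part of the sphere where all $\xi_i\ge0$. Let $\xi^*$ be $\xi$ with $\xi_1$ and $\xi_j$ exchanged. We have shown that $\mathcal V(\xi)<\mathcal V(\xi^*)$ when $\xi_1>\xi_j$.

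Let $z\ge0$ be the eigenfunction for $\lambda^{(j)}$, and form its polarization
$$\tilde z(\xi)=\begin{cases}\max(z(\xi),z(\xi^*)),&\xi_1\ge\xi_j,\\ \min(z(\xi),z(\xi^*)),&\xi_1<\xi_j.\end{cases}$$
It has the same $L^2$ norm and Dirichlet integral as $z$. It vanishes on $\{\xi_1=0\}$, so it is admissible for $\lambda^{(1)}$. Moreover,
$$\int\mathcal V(\tilde z^2-z^2)=\int_{\xi_1>\xi_j}\big(\mathcal V(\xi)-\mathcal V(\xi^*)\big)\big(z(\xi^*)^2-z(\xi)^2\big)_+<0 .$$
The inequality is strict because $z(\xi^*)>0=z(\xi)$ when $\xi_1>\xi_j=0$. Hence $\lambda^{(1)}<\lambda^{(j)}$. ∎

## 9. Proof of Theorem 4

**Uniqueness.** Let $Z\not\equiv0$ be the difference of two profiles. Then $Z(0)=0$, and $Z=o(|y|^\beta)$ for some $\beta\in(0,\alpha)$. Choose $s_j$ maximizing $s^{-\beta}\operatorname{osc}_{B'_s}Z$ over $s\ge j$, and put $Z_j=Z(s_j\,\cdot)/\operatorname{osc}_{B'_{s_j}}Z$.

These functions solve $\operatorname{div}((s_j^{-2}+Q)\nabla Z_j)=0$ and satisfy $|Z_j|\le\max(1,|y|^\beta)$. By the maximum principle, they have oscillation $1$ on the unit sphere. A subsequence therefore converges, locally away from $0$, to a nonconstant solution of $\operatorname{div}(Q\nabla W)=0$ with the same bound. Since $\beta<\alpha$, this contradicts the separation of variables in Section 4.

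**Existence and convergence.** Take either Dirichlet problem of Section 6 with $k=0$, and put $Y=Y(u_0)$. Let $0<\varepsilon_j\to0$, let $u_j$ be the corresponding solutions, and let $x_j\in G_{\varepsilon_j}$ tend to $0$. Set
$$r_j=\sqrt{\varepsilon_j}+|x_j'|,\qquad e_j=\varepsilon_j/r_j^2,\qquad y_j=x_j'/r_j,\qquad V_j(y)=r_j^{-\alpha}\big(u_j(r_jy,0)-u_j(0)\big).$$
Pass to a subsequence with $e_j\to e$ and $y_j\to y_*$. Then $\sqrt e+|y_*|=1$.

By (5.7), $\omega(r)\le Cr^\alpha$ for $r\ge\sqrt{\varepsilon_j}$. So by (3.8), a further subsequence of $V_j$ converges to some $V$ in $C^1_{\rm loc}(\{\sqrt e+|y|>0\})$, and
$$r_j^{1-\alpha}\nabla u_j(x_j)\to(\nabla V(y_*),0). \tag{9.1}$$
By (5.7) and (7.1),
$$|V(y)-\pi_Y(y)|\le Ce^{\sigma/2}(\sqrt e+|y|)^{\alpha-\sigma}.$$

If $e=0$, then $V=\pi_Y$. If $e>0$, then $V(0)=0$. In that case, test (1.1) with $\phi(x'/r_j)$ for $\phi\in C_c^\infty(\mathbb R^d)$, and use the first estimate in (3.8). In the limit we obtain $\operatorname{div}((e+Q)\nabla V)=0$. So $e^{-\alpha/2}V(\sqrt e\,\cdot)$ has the defining properties of $\Psi_Y$. Taking $x_j=0$ proves that $\Psi_Y$ exists for every $Y\in E$, since every $Y$ occurs locally by Section 7.

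In both cases, $e_j^{\alpha/2}\Psi_Y(\cdot/\sqrt{e_j})\to V$ in $C^1$ near $y_*$. For $e>0$ this follows from uniqueness. For $e=0$ it follows from the behavior of $\Psi_Y$ at infinity and interior estimates. With (9.1), we obtain
$$r_j^{1-\alpha}\Big|\nabla u_j(x_j)-\varepsilon_j^{\frac{\alpha-1}2}\big(\nabla\Psi_Y(x_j'/\sqrt{\varepsilon_j}),0\big)\Big|\to0 .$$
The original sequence was arbitrary, so the formula holds in the straightened coordinates.

Interior estimates give $|\nabla^2\Psi_Y|\le C(1+|y|)^{\alpha-2}$. Also $D\Theta=I+O(|x'|^\gamma)$. So returning to the original coordinates changes each side by $O((\sqrt\varepsilon+|x'|)^{\alpha-1+\gamma})$, which is part of the error term.

**The direction at the center.** Let $Y_i$ be as in Theorem 3. By uniqueness, $\Psi_{Y_i}$ is odd in $y_i$ and even in the other variables. As $s\to\infty$, $s^{-\alpha}\Psi_{Y_i}(s\,\cdot)\to Y_i$ in $C^1(\mathbb S^{d-1})$. Hopf's lemma gives $Y_i\ge c\,\xi_i$ for $\xi_i>0$. Hence $\Psi_{Y_i}>0$ on all large hemispheres in $\{y_i>0\}$.

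The maximum principle and Hopf's lemma now show that $\nabla\Psi_{Y_i}(0)$ is a positive multiple of the $i$-th coordinate vector. Since $Y\mapsto\Psi_Y$ is linear, the last assertion follows. ∎
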